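\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Localisation of pseudospectra on discrete groups by square patches without spectral pollution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\footnotesize
{\sc Abstract.} Chandler-Wilde, Lindner and Seifert enclose the pseudospectra of an operator $A$ on $\ell^2(G,Y)$, where $G$ is a countable Abelian group, by pseudospectra of finite patches of $A$. For square patches their inclusion is one-sided, and its convergence requires the absence of spectral pollution, which fails already for the shift. We show, for $\dim Y<\infty$, that pollution can always be removed by changing each patch near its boundary. For a band operator, a boundary layer of thickness $m$ reduces the pollution to $C\|A\|(\log m)/m$, simultaneously for all values of the spectral parameter, with an absolute constant $C$. This gives two-sided inclusions, and convergent enclosures for every band-dominated operator. The rate is optimal up to the logarithm, which can be dropped for self-adjoint and for unitary operators.
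\end{quote}

\section{Introduction and overview}
Can the spectrum and pseudospectra of an infinite matrix be recovered, with error bounds in both directions, from finite square matrices that are built locally from its entries? We show that they can, for all band-dominated operators on $\ell^2(G,Y)$ with a countable Abelian group $G$ and a finite-dimensional Hilbert space $Y$.

\medskip\noindent{\bf Two local methods.\ }
Chandler-Wilde, Lindner and Seifert \cite{CLS}, extending \cite{CCL}, move a finite window $W$ through $G$. Let $P_k$ be the restriction to $k+W$. Their $\tau_1$ method uses the rectangular patches $AP_k$ and $A^*P_k$. It bounds the pseudospectrum $\spec_\eps A$ from inside and from outside. Their $\tau$ method uses the square patches $A_k=P_kAP_k$ and gives only the outer bound
\[
\spec_\eps A\ \subset\ \bigcup_{k\in G}\spec_{\eps+\eps_W}A_k ,
\]
where $\eps_W$ is an explicit truncation penalty. They prove that the right-hand side converges to the left-hand side as $W$ exhausts $G$, under three hypotheses: $A$ lies in the Wiener algebra, an associated graph is connected and grows subexponentially, and the patches do not suffer from spectral pollution \cite[\S5.2]{CLS}.

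The last hypothesis is the serious one, and it cannot just be deleted. The shift on $\ell^2(\Z)$ is unitary, but its square patches are nilpotent, so that every $\tau$ enclosure contains $0$.

\medskip\noindent{\bf Square patches with a corrected boundary layer.\ }
Let $A$ be a band operator. The {\sl core} $W^{(m)}$ of the window consists of the points from which one cannot leave $W$ in $m$ steps along the diagonals of $A$ and $A^*$. We construct from $A_k$ alone a matrix $\widehat A_k$ of the same size, whose rows and columns in $k+W^{(m)}$ are those of $A_k$, such that for all $\eps>0$
\begin{equation}\label{eq:intro}
\spec_\eps A\ \subset\ \bigcup_{k\in G}\spec_{\eps+\eps'}\widehat A_k\ \subset\ \spec_{\eps+\eps'+\delta}A,
\qquad \delta=C\|A\|\,\frac{\log m}{m}.
\end{equation}
Here $\eps'$ is the $\tau_1$ penalty of \cite{CLS} for the core. The constant $C$ does not depend on $G$, $W$, $\dim Y$ or the set of diagonals. The second inclusion is the new one; see Theorem~\ref{thm:main} and Corollary~\ref{cor:incl}.

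It follows that the enclosures converge to the pseudospectrum, and for $\eps=0$ to the spectrum, for every band-dominated operator and every exhaustion of $G$ (Theorem~\ref{thm:conv}). None of the three hypotheses is needed. For a band operator on $\Z^d$ and cubes of side $n$ one can achieve $\eps'=O(1/n)$ and $\delta=O((\log n)/n)$.

\medskip\noindent{\bf Sharpness.\ }
No correction in a layer of thickness $m$ can guarantee less than $\delta=c\|A\|/m$, however large the window is (Proposition~\ref{prop:lower}). In particular, boundary conditions of bounded thickness cannot remove pollution in general. For self-adjoint and for unitary $A$ we obtain $\delta=C\|A\|/m$. Whether the logarithm is needed for general $A$ remains open. Our construction involves a non-convex maximisation, and we make no claim about its computational cost.

\medskip\noindent{\bf The idea of the proof.\ }
One matrix has to serve for all $\lambda\in\C$, and we have to control its resolvent norm as well as its eigenvalues. We surround the approximate spectrum of the patch by a contour. Maximising an averaged logarithmic determinant gives a boundary condition for which the resolvent is polynomially bounded in $m$ on the contour, whatever the dimension. The eigenvalues outside the contour then belong to boundary states and can be moved inside. Finally we change the inner product in the boundary layer. This step turns the crude polynomial bound into the almost exact resolvent bound behind \eqref{eq:intro}.

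\medskip\noindent{\bf Related work.\ }
Rectangular truncation is the established remedy for pollution \cite{Hansen,CCL}. Its local version was recently extended to doubling spaces by Wittig \cite{Wittig} and to unbounded operators in \cite{BLW}. Periodised square patches (the $\pi$ method) give outer bounds on $\Z$ in \cite{CCL}, and on finitely generated Abelian groups in the recent paper of Lindner and Seifert \cite{LS}. Pseudospectra of square sections are known to converge for particular classes, among them Toeplitz and Wiener--Hopf operators \cite{Boettcher}, quasidiagonal operators with adapted projections \cite{Brown}, and pseudoergodic operators with periodic boundary conditions \cite{Colbrook}.

For a general operator $A$, the theorem of Apostol, Foia\c s and Voiculescu \cite{AFV} shows that the direct sum of $A$ with a suitable normal operator is quasitriangular. This yields finite matrices with asymptotically correct resolvent norms, but gives neither their size nor a local construction. We do not use that theorem.

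We do use the exponential weights of Combes and Thomas \cite{CT}, and Rota's model \cite{Rota} in the form for general domains due to Herrero and Voiculescu \cite{Herrero,Voiculescu}. Lemma~\ref{lem:det} plays the role of the random ``pseudospectral shattering'' of \cite{BGKS}, whose bounds depend on the dimension. Its extremal argument is similar in spirit to Ortega-Moreno's proof \cite{OM} of Ball's complex plank theorem.

\medskip\noindent{\bf Structure of the paper.\ }
Section~\ref{sec:tools} fixes the notation. Section~\ref{sec:compl} contains the main work, a completion result for finite matrices. The results on groups follow in Section~\ref{sec:main}, examples and lower bounds in Section~\ref{sec:ex}, and extensions in Section~\ref{sec:ext}.

\section{Notations and tools}\label{sec:tools}
{\bf Band and band-dominated operators.\ }
Let $(G,+)$ be a countable Abelian group and $Y\ne\{0\}$ a finite-dimensional complex Hilbert space. On $\ell^2(G,Y)$ we have the shifts $(V_jx)_i=x_{i-j}$ and the multiplications $(M_bx)_i=b_ix_i$ with $b\in\ell^\infty(G,L(Y))$. A {\sl band operator} has the form
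\begin{equation}\label{eq:A}
A=\sum_{j\in J}M_{b^{(j)}}V_j
\end{equation}
with a finite set $J\subset G$. Allowing zero diagonals, we assume $0\in J=-J$. Norm limits of band operators are called {\sl band-dominated}. In this paper $A^*$ is the Hilbert space adjoint, and $A-\lambda$ stands for $A-\lambda I$.

\medskip\noindent{\bf Lower norm and pseudospectra.\ }
Put $\nu(A)=\inf_{\|x\|=1}\|Ax\|$ and $\mu(A)=\min\{\nu(A),\nu(A^*)\}$. Both are $1$-Lipschitz in the operator norm. We have $\mu(A)=\|A^{-1}\|^{-1}$ if $A$ is invertible, and $\mu(A)=0$ otherwise. For a finite square matrix $M$ we have $\nu(M)=\nu(M^*)=\mu(M)$. The open and closed pseudospectra are
\[
\spec_\eps A=\{\lambda:\mu(A-\lambda)<\eps\},\qquad
\Spec_\eps A=\{\lambda:\mu(A-\lambda)\le\eps\},
\]
and $\Spec_0A=\Spec A$ is the spectrum. For $\eps\ge0$ the compact sets $\Spec_{\eps+t}A$ decrease to $\Spec_\eps A$ as $t\downarrow0$. Hence they converge to it in the Hausdorff distance.

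\medskip\noindent{\bf The truncation penalty.\ }
For $A$ as in \eqref{eq:A} and a finite nonempty set $U\subset G$, let
\[
\eps(U,A)=\inf\Big\{\sum_{j\in J}\|b^{(j)}\|_\infty\|V_jw-w\|_2\ :\ w\in\ell^2(G),\ \|w\|_2=1,\ \supp w\subset U\Big\}.
\]
This is the infimum of the weight-dependent $\tau_1$ penalties of \cite{CLS}, so it is at most each of the window-dependent $\tau_1$ penalties given there. It decreases as $U$ grows, and $\eps(U,A)=\eps(U,A^*)=\eps(U,A-\lambda)$. We recall the following result with its short proof.

\begin{lemma}[{\cite[\S5.1]{CLS}}]\label{lem:CLS}
$\displaystyle\inf_{k\in G}\nu\big(A|_{\ell^2(k+U,Y)}\big)\le\nu(A)+\eps(U,A)$.
\end{lemma}
\begin{proof}
For $w$ as above and every $x$, summation over $k$ gives
\[
\sum_k\|M_{V_kw}x\|^2=\|x\|^2,\qquad
\sum_k\|[M_bV_j,M_{V_kw}]x\|^2\le\|b\|_\infty^2\|V_jw-w\|_2^2\|x\|^2 .
\]
Let $\|x\|=1$. The infimum in the lemma is at most $(\sum_k\|AM_{V_kw}x\|^2)^{1/2}$. By Minkowski's inequality this is at most $\|Ax\|+\sum_j\|b^{(j)}\|_\infty\|V_jw-w\|_2$.
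\end{proof}

We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$.

\section{Block tridiagonal matrices and their completions}\label{sec:compl}
Let $m\ge2$ and let $H=H_0\oplus\dots\oplus H_m$ be an orthogonal sum of finite-dimensional Hilbert spaces with $H_0\ne\{0\}$. Let $Q_j$ be the orthogonal projection onto $H_{\le j}=H_0\oplus\dots\oplus H_j$, and put $Q_\partial=I-Q_{m-1}$. Let $T\in L(H)$ be block tridiagonal, that is, $TH_j\perp H_i$ for $|i-j|>1$. Define
\[
\rho(\lambda)=\min\Big\{\nu\big((T-\lambda)|_{H_{\le m-1}}\big),\ \nu\big((T-\lambda)^*|_{H_{\le m-1}}\big)\Big\},
\]
where both restrictions map into $H$. This function ignores the last diagonal block of $T$. It is $1$-Lipschitz and differs from $|\lambda|$ by at most $\|T\|$.

\begin{proposition}[\bf Completion without pollution]\label{prop:compl}
There is $M\in L(H)$ with $MQ_0=TQ_0$ and $Q_0M=Q_0T$ such that
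\[
\nu(M-\lambda)\ \ge\ \rho(\lambda)-C\|T\|\,\frac{\log m}{m}\qquad\text{for all }\lambda\in\C,
\]
where $C$ is an absolute constant.
\end{proposition}

We always have $\nu(T-\lambda)\ge\rho(\lambda)-2\|T\|$, and $\nu(T-\lambda)=\rho(\lambda)$ if $H_m=\{0\}$. So in the proof, which takes up \S\S\ref{sec:det}--\ref{sec:glue}, we may assume that $\|T\|=1$, that $H_m\ne\{0\}$, and that $m$ exceeds a sufficiently large absolute constant. Put
\[
h=400\,\frac{\log m}{m}\in\Big[\frac1m,\frac13\Big],\qquad q=\lfloor m/4\rfloor,\qquad Q=Q_{2q}.
\]

\noindent{\bf Weights.\ }
For real numbers $\phi_0,\dots,\phi_m$, let $\Phi$ act on $H_j$ as multiplication by $\phi_j$. Let $\Phi'$ act on $H_j$ as multiplication by $\phi_j'=\max_{|i-j|=1}|\phi_i-\phi_j|$. The commutator $[T,\Phi]$ has only two nonzero block diagonals. Estimating them separately gives
\begin{equation}\label{eq:comm}
\|[T,\Phi]x\|\le2\|\Phi'x\|,\qquad \|[T^*,\Phi]x\|\le2\|\Phi'x\|.
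\end{equation}

\noindent{\bf The contour.\ }
Take a square grid of mesh $h$ in $\C$. Let $\Omega$ be the union of those closed grid squares that meet $\{\rho\le h\}$, and let $\Gamma$ be its positively oriented boundary. Then $\{\rho\le h\}$ lies in the interior of $\Omega$, and $\rho\le3h$ on $\Omega$. In particular $\Omega\subset\{|z|\le2\}$, so that $\Omega$ consists of at most $4\pi/h^2$ squares. Writing $|\Gamma|$ for the length, we get
\begin{equation}\label{eq:Omega}
|\Gamma|\lesssim m,\qquad \rho>h\ \text{ on }\Gamma\cup(\C\setminus\Omega),\qquad \dist(\lambda,\Omega)\ge\rho(\lambda)-3h .
\end{equation}
We will see after Lemma~\ref{lem:out} that $\Omega$ is not empty.

\subsection{Choosing a boundary condition by maximising a determinant}\label{sec:det}
\begin{lemma}\label{lem:det}
There is $X=Q_\partial XQ_\partial$ such that $B=T+X$ has no eigenvalue on $\Gamma$ and
\[
\|B\|\lesssim m^{1/2},\qquad \|(B-z)^{-1}\|\lesssim m^6\quad(z\in\Gamma).
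\]
\end{lemma}
\begin{proof}
If $\Gamma$ is empty, take $X=0$. Otherwise consider the function
\[
X\ \mapsto\ \int_\Gamma\log|\det(T+X-z)|\,|dz|\ -\ \operatorname{tr}(X^*X)
\]
on the space of all $X=Q_\partial XQ_\partial$. It is finite and upper semicontinuous. It tends to $-\infty$ as $\|X\|\to\infty$, because the integral grows at most logarithmically. Let $X$ be a maximiser, $B=T+X$ and $R(z)=(B-z)^{-1}$.

Fix unit vectors $u,v\in H_m$ and let $g$ be the rational function $g(z)=\langle R(z)u,v\rangle$. Adding $\zeta\langle\cdot,v\rangle u$ to $X$ multiplies the determinant by $1+\zeta g(z)$. By maximality,
\begin{equation}\label{eq:var}
\int_\Gamma\log|1+\zeta g(z)|\,|dz|\ \le\ 2\operatorname{Re}\big(\bar\zeta\langle Xv,u\rangle\big)+|\zeta|^2\qquad(\zeta\in\C).
\end{equation}
Average over the circle $|\zeta|=t$. By Jensen's formula, $\int_\Gamma\log^+(t|g|)\,|dz|\le t^2$. With $t=e/s$ this gives
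\begin{equation}\label{eq:weak}
\big|\{z\in\Gamma:|g(z)|\ge s\}\big|\ \le\ e^2/s^2\qquad(s>0).
\end{equation}
A pole of $g$ on $\Gamma$ would make the left-hand side at least a positive multiple of $1/s$ for large $s$. So $g$ is bounded on $\Gamma$. Comparing the terms of first order in $\zeta$ in \eqref{eq:var}, and then using \eqref{eq:weak}, we find
\[
2|\langle Xv,u\rangle|\le\int_\Gamma|g|\,|dz|\le\int_0^\infty\min\{|\Gamma|,e^2/s^2\}\,ds=2e|\Gamma|^{1/2}.
\]
As $u,v$ were arbitrary, $\|B\|\lesssim m^{1/2}$, and
\[
K:=\sup_{z\in\Gamma\setminus\Spec B}\|Q_\partial R(z)Q_\partial\|<\infty .
\]

Let $z\in\Gamma$ and $x\in H$. Since $BQ_{m-1}=TQ_{m-1}$ and $\rho(z)>h$,
\[
h\|Q_{m-1}x\|\le\|(B-z)Q_{m-1}x\|\le\|(B-z)x\|+(\|B\|+2)\|Q_\partial x\|.
\]
With $\gamma=2(\|B\|+2)/h\lesssim m^{3/2}$ it follows that
\[
\|x\|\le\gamma\big(\|(B-z)x\|+\|Q_\partial x\|\big).
\]
The same holds with $(B-z)^*$ in place of $B-z$. On $\Gamma\setminus\Spec B$ we therefore have
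\begin{equation}\label{eq:RK}
\|RQ_\partial\|,\ \|R^*Q_\partial\|\le\gamma(1+K),\qquad
\|R\|\le\gamma(1+\|Q_\partial R\|)\le2\gamma^2(1+K).
\end{equation}
Thus $R$ is bounded there, and $\Gamma$ contains no eigenvalue of $B$.

It remains to bound $K$, and we may assume $K\ge1$. Choose $z_0\in\Gamma$ and $u,v$ with $|g(z_0)|=K$. By \eqref{eq:RK},
\[
|g'|=|\langle Ru,R^*v\rangle|\le4\gamma^2K^2\quad\text{on }\Gamma .
\]
Since $(8\gamma^2K)^{-1}\le h/2$, the set $\Gamma$ contains a segment of length $(8\gamma^2K)^{-1}$ with endpoint $z_0$. On that segment $|g|\ge K/2$. Now \eqref{eq:weak} gives $(8\gamma^2K)^{-1}\le4e^2/K^2$, that is, $K\le32e^2\gamma^2$. By \eqref{eq:RK}, $\|R\|\lesssim\gamma^4\lesssim m^6$ on $\Gamma$.
\end{proof}

\subsection{Moving the spurious eigenvalues}
Let $\Pi$ be the Riesz projection of $B$ for its eigenvalues outside $\Omega$.

\begin{lemma}\label{lem:out}
$\|\Pi\|\lesssim m^7$ and $\|\Pi Q\|+\|Q\Pi\|\lesssim m^{-18}$.
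\end{lemma}
\begin{proof}
The first bound follows from $I-\Pi=-\frac1{2\pi i}\int_\Gamma R(z)\,dz$.

Let $D=\{|z|<\|B\|+3\}\setminus\Omega$. We have $\rho>h$ on a neighbourhood of $\overline D$. On that neighbourhood define the smooth operator functions
\[
S(z)=(T-z)|_{H_{\le m-1}},\qquad L=(S^*S)^{-1}S^*,\qquad N=I-SL .
\]
Then $\|(S^*S)^{-1}\|\le h^{-2}$, and $N(z)$ is the orthogonal projection of $H$ onto the kernel of $S(z)^*=Q_{m-1}(T-z)^*$.

We first show that a vector $y$ in this kernel is concentrated near the boundary. Put $s=h/8$ and $\phi_j=e^{-sj}-e^{-sm}$. As $\phi_m=0$, we have $\Phi y\in H_{\le m-1}$ and $\Phi(T-z)^*y=0$. Moreover $\phi_j'\le2s(\phi_j+e^{-sm})$. By \eqref{eq:comm},
\[
h\|\Phi y\|\le\|(T-z)^*\Phi y\|=\|[T^*,\Phi]y\|\le\tfrac h2\big(\|\Phi y\|+e^{-sm}\|y\|\big),
\]
so that $\|\Phi y\|\le e^{-sm}\|y\|$. For $j\le2q$ we have $\phi_j\ge\frac12e^{-sm/2}$. Hence $\|Qy\|\le2e^{-sm/2}\|y\|=2m^{-25}\|y\|$, which means that
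\begin{equation}\label{eq:NQ}
\|N(z)Q\|=\|QN(z)\|\le2m^{-25}\qquad(z\in\overline D).
\end{equation}

From $(B-z)L=SL=I-N$ we get $R=L+RN$ on $\partial D$. From $\bar\partial S=0$ and $\bar\partial S^*=-Q_{m-1}$, where $\bar\partial=\partial/\partial\bar z$, we get $\bar\partial L=-(S^*S)^{-1}Q_{m-1}N$. Stokes' formula now gives
\[
-2\pi i\,\Pi Q=\int_{\partial D}RQ\,dz
=-2i\int_D(S^*S)^{-1}Q_{m-1}NQ\;d^2z+\int_{\partial D}RNQ\,dz,
\]
where $d^2z$ is area measure. Both the area of $D$ and the length of $\partial D$ are $\lesssim m$, and $\|R\|\lesssim m^6$ on $\partial D$. So \eqref{eq:NQ} yields $\|\Pi Q\|\lesssim(m^3+m^7)m^{-25}$. The same argument, applied to $T^*$, $B^*$ and the complex conjugate of $D$, bounds $\|\Pi^*Q\|=\|Q\Pi\|$.
\end{proof}

Since $Q\ne0$ and $m$ is large, the lemma shows that $\Pi\ne I$. Thus $\Omega$ is not empty. Let $z_1$ be the centre of one of its squares, and put
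\[
B_1=B(I-\Pi)+z_1\Pi .
\]
All eigenvalues of $B_1$ lie in the interior of $\Omega$, and
\begin{equation}\label{eq:B1}
\|(B_1-z)^{-1}\|=\big\|R(z)(I-\Pi)+(z_1-z)^{-1}\Pi\big\|\lesssim m^{13}\qquad(z\in\Gamma).
\end{equation}
Let $\Delta=B_1-T=X+(z_1-B)\Pi$. We have $XQ=QX=0$, and $\Pi$ commutes with $B$. So $\|\Delta Q\|+\|Q\Delta\|\lesssim m^{-17}$ by Lemma~\ref{lem:out}. We restore the inner rows and columns of $T$ by setting
\begin{equation}\label{eq:B2}
B_2=T+(I-Q)\Delta(I-Q).
\end{equation}
Then $\|B_1-B_2\|=\|Q\Delta+(I-Q)\Delta Q\|\lesssim m^{-17}$.

\subsection{An auxiliary inner product}
\begin{lemma}\label{lem:rota}
There are a Hilbert space norm $|\cdot|_*$ on $H$ and a number $\kappa\lesssim m^{14}$ such that, for all $x\in H$ and $\lambda\in\C$,
\[
|x|_*\le\|x\|\le\kappa|x|_*,\qquad |(B_2-\lambda)x|_*\ge(\rho(\lambda)-4h)\,|x|_* .
\]
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the space of $H$-valued functions that are holomorphic near $\Omega$. Give it the norm of $L^2(\Gamma,|dz|/|\Gamma|;H)$, and put
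\[
\Lambda f=\frac1{2\pi i}\int_\Gamma(z-B_1)^{-1}f(z)\,dz,\qquad
|x|_*=\inf\{\|f\|:f\in\mathcal O,\ \Lambda f=x\}.
\]
The map $\Lambda$ sends the constant function $x$ to $x$. Hence $|x|_*$ is the $L^2$ distance from that function to $\ker\Lambda$. It therefore comes from a positive semidefinite Hermitian form, and $|x|_*\le\|x\|$. By \eqref{eq:Omega} and \eqref{eq:B1}, $\kappa:=\|\Lambda\|\lesssim m^{14}$, and clearly $\|x\|\le\kappa|x|_*$.

Let $\lambda\notin\Omega$ and $f\in\mathcal O$, and put $f_\lambda(z)=f(z)/(z-\lambda)$. Then $f_\lambda\in\mathcal O$, and by Cauchy's theorem
\[
(B_1-\lambda)\Lambda f_\lambda=\Lambda f-\frac1{2\pi i}\int_\Gamma f_\lambda\,dz=\Lambda f .
\]
If $\Lambda f=(B_1-\lambda)x$, it follows that $\Lambda f_\lambda=x$ and $|x|_*\le\|f\|/\dist(\lambda,\Omega)$. Thus
\[
|(B_1-\lambda)x|_*\ge\dist(\lambda,\Omega)\,|x|_*,
\]
which is trivially true for $\lambda\in\Omega$ as well. Finally, $|(B_1-B_2)x|_*\le\kappa\|B_1-B_2\|\,|x|_*\le h|x|_*$ for large $m$. Now use \eqref{eq:Omega}.
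\end{proof}

\subsection{Gluing the two inner products}\label{sec:glue}
The norm $|\cdot|_*$ gives the right resolvent bound, but it distorts the core $H_0$. We therefore pass gradually from the original norm to the auxiliary one.

\begin{proof}[Proof of Proposition~\ref{prop:compl}]
Let $\Phi$ and $\Psi$ be the weights given by
\[
\phi_j=\begin{cases}1,&j\le q,\\ e^{-h(j-q)},&q<j\le2q,\\ 0,&j>2q,\end{cases}
\qquad
\psi_j=\begin{cases}0,&j\le1,\\ \frac{j-1}{q-1},&1<j\le q,\\ 1,&j>q,\end{cases}
\]
and put $|x|_\circ^2=\|\Phi x\|^2+|\Psi x|_*^2$. Since $0\le1-\psi_j\le\phi_j$,
\[
\|x\|\le\|\Phi x\|+\|\Psi x\|\le(1+\kappa)|x|_\circ .
\]
So $|\cdot|_\circ$ is a Hilbert space norm. We have $\phi_j'\le2h\phi_j+e^{-hq}$ with $e^{-hq}\le m^{-80}$, and $\psi_j'\le\phi_j/(q-1)$. For large $m$, \eqref{eq:comm} therefore gives
\begin{align*}
\|[T,\Phi]x\|&\le4h\|\Phi x\|+2m^{-80}\|x\|\le5h|x|_\circ,\\
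|[T,\Psi]x|_*&\le\|[T,\Psi]x\|\le\tfrac2{q-1}\|\Phi x\|\le h|x|_\circ .
\end{align*}
By \eqref{eq:B2} we have $\Phi B_2=\Phi T$, and $\Psi$ commutes with $B_2-T$. Hence
\begin{align*}
\Phi(B_2-\lambda)x&=(T-\lambda)\Phi x-[T,\Phi]x,\\
\Psi(B_2-\lambda)x&=(B_2-\lambda)\Psi x-[T,\Psi]x .
\end{align*}
Here $\|(T-\lambda)\Phi x\|\ge\rho(\lambda)\|\Phi x\|$, because $\Phi x\in H_{\le m-1}$. Lemma~\ref{lem:rota} bounds $|(B_2-\lambda)\Psi x|_*$ from below. The triangle inequality in $(H,\|\cdot\|)\oplus(H,|\cdot|_*)$ now gives
\[
|(B_2-\lambda)x|_\circ\ \ge\ (\rho(\lambda)-10h)\,|x|_\circ\qquad(x\in H,\ \lambda\in\C).
\]
Write $|x|_\circ=\|\Theta x\|$ with a positive definite $\Theta$, and put $M=\Theta B_2\Theta^{-1}$. Then $\nu(M-\lambda)\ge\rho(\lambda)-10h$ for all $\lambda$.

On $H_{\le1}$ we have $\Phi=I$ and $\Psi=0$, and so $\Theta Q_1=Q_1\Theta=Q_1$. Since $B_2Q_0=TQ_0=Q_1TQ_0$ and $Q_0B_2=Q_0T=Q_0TQ_1$, it follows that $MQ_0=TQ_0$ and $Q_0M=Q_0T$.
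\end{proof}

\subsection{The self-adjoint and the unitary case}
\begin{proposition}\label{prop:sa}
Suppose that $T$ is self-adjoint, or that $T$ becomes unitary after a change of its last diagonal block. Then Proposition~\ref{prop:compl} holds with $1/m$ in place of $(\log m)/m$. In the first case $M$ can be chosen self-adjoint.
\end{proposition}
\begin{proof}
The last diagonal block affects none of $\rho$, $TQ_0$ and $Q_0T$, and in the second case $\|T\|\ge1$. So we may assume that $T$ is unitary, or self-adjoint of norm $1$, and that $m\ge3$. Put $r=\lfloor(m-1)/2\rfloor$ and $\rho_j(\lambda)=\nu((T-\lambda)|_{H_{\le j}})$. We claim that, with an absolute constant $C_0$,
\begin{equation}\label{eq:fejer}
\|\rho_{i+r}(T)x\|\le\frac{C_0}r\|x\|\qquad(x\in H_{\le i},\ i\in\{0,r\}).
\end{equation}

Let $F(\beta)=c\sum_{|j|<r}(r-|j|)e^{\mathrm ij\beta}\ge0$ be the Fej\'er kernel, scaled so that $\int_0^{2\pi}F^2=1$. By Parseval's identity, $\int_0^{2\pi}|e^{\mathrm i\beta}-1|^2F(\beta)^2d\beta\lesssim r^{-2}$. In the unitary and in the self-adjoint case, respectively, define
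\[
\begin{array}{ll}
p_\theta(e^{\mathrm i\alpha})=F(\alpha-\theta),&\lambda_\theta=e^{\mathrm i\theta},\\[1mm]
p_\theta(\cos\alpha)=F(\alpha-\theta)+F(\alpha+\theta),\qquad&\lambda_\theta=\cos\theta .
\end{array}
\]
In both cases every $t\in\Spec T$ satisfies
\[
\int_0^{2\pi}|p_\theta(t)|^2d\theta\ge1,\qquad \int_0^{2\pi}|t-\lambda_\theta|^2|p_\theta(t)|^2d\theta\lesssim r^{-2}.
\]
The operator $p_\theta(T)$ is a polynomial of degree less than $r$ in $T$ and $T^*$. So $y=p_\theta(T)x$ lies in $H_{\le i+r}$. Since $\rho_{i+r}$ is $1$-Lipschitz,
\[
\|\rho_{i+r}(T)y\|\le\rho_{i+r}(\lambda_\theta)\|y\|+\|(T-\lambda_\theta)y\|\le2\|(T-\lambda_\theta)y\|.
\]
Squaring and integrating over $\theta$ proves \eqref{eq:fejer}.

For $t\in\Spec T$ choose a unit vector $x\in H_{\le r}$ with $\|(T-t)x\|=\rho_r(t)$. Apply Chebyshev's inequality to the spectral measure of $x$, using this equality and \eqref{eq:fejer} with $i=r$. It yields a point $f(t)\in\Spec T$ with
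\[
|f(t)-t|\le2\rho_r(t),\qquad \rho(f(t))\le\rho_{2r}(f(t))\le2C_0/r .
\]
As $f(T)$ is normal, $\nu(f(T)-\lambda)\ge\rho(\lambda)-2C_0/r$. By \eqref{eq:fejer} with $i=0$, the normal operator $\Delta=f(T)-T$ satisfies $\|\Delta Q_0\|=\|\Delta^*Q_0\|\le2C_0/r$. Hence $M=T+(I-Q_0)\Delta(I-Q_0)$ is within $4C_0/r$ of $f(T)$ and has all the required properties.
\end{proof}

\section{Main results and proofs}\label{sec:main}
{\bf Cores and corrected patches.\ }
Let $W\subset G$ be finite, and let $A_k=P_kAP_k$ act on $\ell^2(k+W,Y)$. For a band operator \eqref{eq:A} put
\[
W^{(m)}=\{i\in G:\ i+j_1+\dots+j_m\in W\text{ for all }j_1,\dots,j_m\in J\}.
\]
Then $W=W^{(0)}\supset W^{(1)}\supset\cdots$ and $W^{(m)}+J\subset W^{(m-1)}$. Given $U\subset W$, we call an operator on $\ell^2(k+W,Y)$ a {\sl correction of $A_k$ with core $U$} if its rows and columns with index in $k+U$ are those of $A_k$.

\subsection{Upper and lower bounds on the resolvent norm and the pseudospectrum}
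\begin{theorem}[\bf Two-sided bounds from square patches]\label{thm:main}
Let $A$ be a band operator \eqref{eq:A}, let $W\subset G$ be finite, and let $m\ge2$ be such that $W^{(m)}\ne\varnothing$. Put
\[
\eps'=\eps(W^{(m)},A),\qquad \delta=C\|A\|\,\frac{\log m}m ,
\]
where $C$ is an absolute constant. Then each $A_k$ has a correction $\widehat A_k$ with core $W^{(m)}$, depending only on the matrix $A_k$ and on $W$, $J$, $m$, such that
\begin{equation}\label{eq:main}
\mu(A-\lambda)-\delta\ \le\ \inf_{k\in G}\nu(\widehat A_k-\lambda)\ \le\ \mu(A-\lambda)+\eps'\qquad\text{for all }\lambda\in\C .
\end{equation}
If $A$ is self-adjoint or unitary, one can take $\delta=C\|A\|/m$.
\end{theorem}
\begin{proof}
Fix $k$. Split $H=\ell^2(k+W,Y)$ so that $H_{\le j}=\ell^2(k+W^{(m-j)},Y)$ for $0\le j\le m$. For $j<m$, both $A$ and $A^*$ map $H_{\le j}$ into $H_{\le j+1}$. Therefore $T=A_k$ is block tridiagonal, and $Tx=Ax$, $T^*x=A^*x$ for $x\in H_{\le m-1}$. In particular $\rho(\lambda)\ge\mu(A-\lambda)$. Let $\widehat A_k$ be the matrix $M$ of Proposition~\ref{prop:compl}. Since $\|T\|\le\|A\|$, the first inequality in \eqref{eq:main} follows.

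On $H_0$ the operators $\widehat A_k$ and $\widehat A_k^*$ act as $A$ and $A^*$. Since $\widehat A_k$ is a finite square matrix,
\[
\nu(\widehat A_k-\lambda)=\nu\big((\widehat A_k-\lambda)^*\big)\le\min\big\{\nu\big((A-\lambda)|_{H_0}\big),\ \nu\big((A-\lambda)^*|_{H_0}\big)\big\}.
\]
Take the infimum over $k$ and apply Lemma~\ref{lem:CLS} to $A-\lambda$ and to its adjoint. This gives the second inequality.

If $A$ is self-adjoint, so is $T$, and we use Proposition~\ref{prop:sa} instead. If $A$ is unitary, it maps the subspace $H_{\le m-1}+A^*H_{\le m-1}$ of $H$ isometrically into $H$. Extend this isometry to a unitary $T'$ on $H$. On $H_{\le m-1}$ we then have $T'=T$ and $T'^*=T^*$, so Proposition~\ref{prop:sa} applies again.
\end{proof}

Put
\[
\widehat\sigma_\eps=\bigcup_{k\in G}\spec_\eps\widehat A_k,\qquad
\widehat\Sigma_\eps=\Big\{\lambda:\inf_{k\in G}\nu(\widehat A_k-\lambda)\le\eps\Big\}.
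\]
Passing to sublevel sets in \eqref{eq:main} gives the following inclusions.

\begin{corollary}[\bf Upper and lower inclusions]\label{cor:incl}
Whenever \eqref{eq:main} holds,
\[
\begin{array}{rcccll}
\spec_\eps A&\subset&\widehat\sigma_{\eps+\eps'}&\subset&\spec_{\eps+\eps'+\delta}A,&\quad\eps>0,\\[1mm]
\Spec_\eps A&\subset&\widehat\Sigma_{\eps+\eps'}&\subset&\Spec_{\eps+\eps'+\delta}A,&\quad\eps\ge0,
\end{array}
\]
and $\Spec_\eps\widehat A_k\subset\Spec_{\eps+\delta}A$ for all $k\in G$ and $\eps\ge0$.
\end{corollary}

\begin{remark}
The corrections are not large. For a unit vector $x$, \eqref{eq:main} gives $\|(\widehat A_k-\lambda)x\|\ge|\lambda|-\|A\|-\delta$. Squaring and letting $\lambda\to\infty$ along a suitable ray shows that $|\langle\widehat A_kx,x\rangle|\le\|A\|+\delta$. Hence $\|\widehat A_k\|\le2(\|A\|+\delta)$.
\end{remark}

\subsection{Convergence of the inclusions}
Let $W_1\subset W_2\subset\cdots$ be finite sets with union $G$. An additional index $n$ refers to the window $W_n$.

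\begin{theorem}[\bf Convergence for all band-dominated operators]\label{thm:conv}
Let $A$ be band-dominated. There are null sequences $(\eps_n')$ and $(\delta_n)$, sets $U_n\subset W_n$ that eventually contain each finite subset of $G$, and corrections $\widehat A_{n,k}$ of the patches $A_{n,k}$ with core $U_n$, such that \eqref{eq:main} holds with $\eps_n'$ and $\delta_n$ for all large $n$. Moreover:
\begin{enumerate}
\item[a)] For every $\eps\ge0$, the enclosures $\widehat\Sigma_{n,\eps+\eps_n'}$ Hausdorff-converge to $\Spec_\eps A$.
\item[b)] There is no spectral pollution: if $\lambda_n\in\bigcup_k\Spec_\eps\widehat A_{n,k}$, then all accumulation points of $(\lambda_n)$ lie in $\Spec_\eps A$.
\item[c)] For every $\lambda\in\C$, already the corrected finite sections at $k=0$ satisfy $\nu(\widehat A_{n,0}-\lambda)\to\mu(A-\lambda)$.
\end{enumerate}
If $(W_n)$ is a F{\o}lner sequence, one can also achieve $\#U_n/\#W_n\to1$.
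\end{theorem}
\begin{proof}
Let $r\in\N$. Choose a band operator $A'$ with $\|A-A'\|\le1/r$, with set of diagonals $J$. Choose $m\ge2$ with $C\|A'\|(\log m)/m\le1/r$. The set $J$ generates a group isomorphic to $\Z^d\oplus F$ with $F$ finite. Taking as weight the normalised indicator function of a large cube times $F$, we find a finite set $U\supset W_r$ with $\eps(U,A')\le1/r$.

There is $n_r$ such that $U\subset W_n^{(m)}$ for all $n\ge n_r$. In the F{\o}lner case we can also require $\#W_n^{(m)}\ge(1-1/r)\#W_n$. Indeed, $W_n\setminus W_n^{(m)}$ is covered by the sets $W_n\setminus(W_n-j)$ with $j$ in a fixed finite set. For $n\ge n_r$ apply Theorem~\ref{thm:main} to $A'$ and put
\[
\widehat A_{n,k}=\widehat{A'}_{n,k}+(A-A')_{n,k},\qquad U_n=W_n^{(m)} .
\]
This is a correction of $A_{n,k}$ with core $U_n$. As $\nu$ and $\mu$ are $1$-Lipschitz, \eqref{eq:main} holds with $\eps_n'=\delta_n=3/r$. Take $(n_r)$ strictly increasing and use this construction for $n_r\le n<n_{r+1}$.

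Statements a) and b) follow from Corollary~\ref{cor:incl}, because $\Spec_{\eps+t}A\to\Spec_\eps A$ as $t\downarrow0$. For c), let $x$ be a finitely supported unit vector. For large $n$ its support lies in $U_n$, and then
\[
\mu(A-\lambda)-\delta_n\le\nu(\widehat A_{n,0}-\lambda)\le\min\{\|(A-\lambda)x\|,\|(A-\lambda)^*x\|\}.
\]
The infimum of the right-hand side over all such $x$ is $\mu(A-\lambda)$.
\end{proof}

\section{Examples}\label{sec:ex}
\subsection{The case $G=\Z^d$}
Let $J=\{-r,\dots,r\}^d$ and $W=\{1,\dots,n\}^d$. The core $W^{(m)}$ is a cube of side $N=n-2rm$. As in \cite{CLS}, take for $w$ the normalised product of the functions $\sin(\pi i_l/(N+1))$, $l=1,\dots,d$, translated to this cube. A unit shift changes $w$ by $2\sin(\pi/(2N+2))$ in norm. Therefore
\[
\eps'\le\frac{\pi}{n-2rm+1}\sum_{j\in J}\|j\|_1\|b^{(j)}\|_\infty .
\]
The choice $m=\lfloor n/(4r)\rfloor$ gives $\eps'=O(1/n)$ and $\delta=O((\log n)/n)$. For convergence alone, $m\le n/(4r)$ may tend to infinity arbitrarily slowly.

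\subsection{The boundary layer cannot be much thinner}
The following lower bound applies even to corrections that are chosen with full knowledge of $A$. Since the example is unitary, it also shows that the rate $1/m$ for unitary operators is optimal.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. For every $m\ge2$ there is a permutation operator $A$ on $\ell^2(\Z)$, with $J=\{-2,\dots,2\}$, such that for each window $W=\{1,\dots,n\}$ with $n\ge28m$ there is a position $k$ at which every correction $M$ of $A_k$ with core $W^{(m)}$ satisfies
\[
\sup_{\lambda\in\C}\big(\mu(A-\lambda)-\nu(M-\lambda)\big)\ \ge\ \frac cm .
\]
\end{proposition}
\begin{proof}
Put $p=2m$ and $L=16p$. Let $A$ permute the standard basis along the cycle
\[
L-1\to L-3\to\dots\to3\to1\to2\to4\to\dots\to L\to L-1
\]
and fix all other sites. Then $\mu(A-\lambda)$ is the distance from $\lambda$ to the $L$th roots of unity.

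Place the window so that its core ends at the site $12p$. The core then contains $\{1,\dots,12p\}$. Core sites to the left of $1$ are fixed by $M$ and $M^*$. We discard this direct summand, which does not decrease $\nu(M-\lambda)$. The remaining matrix, still called $M$, has size $12p+4m<L$. The sites $1,\dots,12p$, taken in their order along the cycle, give orthonormal vectors $e_0,\dots,e_{12p-1}$ with
\begin{equation}\label{eq:path}
Me_j=e_{j+1},\qquad M^*e_{j+1}=e_j\qquad(0\le j<12p-1).
\end{equation}

Suppose that the supremum is at most $\delta$, where $0<\delta\le1/(2L)$. Then each eigenvalue of $M$ is within $\delta$ of an $L$th root of unity $\omega$, and $\|(M-z)^{-1}\|\le1/\delta$ on the disjoint circles $|z-\omega|=2\delta$. As $M$ has fewer than $L$ eigenvalues, the circle around some root $\omega_0$ encloses none. Replacing $M$ by $\bar\omega_0M$ and $e_j$ by $\bar\omega_0^{\,j}e_j$, we may assume $\omega_0=1$. Consider
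\[
f(z)=\frac1{Lp}\sum_{j=0}^{L-1}\sum_{l=0}^{p-1}z^{j+l-8p}=\frac{z^{-8p}(z^L-1)(z^p-1)}{Lp\,(z-1)^2}.
\]
On the circle around $\omega\ne1$ we have $|z^L-1|\lesssim\delta L$, and so $|f(z)|\lesssim\delta/(p|\omega-1|^2)$. Since $\sum_{\omega\ne1}|\omega-1|^{-2}\lesssim L^2$, Cauchy's formula gives $\|f(M)\|\lesssim\delta L$.

On the other hand, $M$ is invertible, and \eqref{eq:path} gives $e_a=M^ae_0=(M^*)^{-a}e_0$ for $0\le a<12p$. Hence $\langle M^je_0,e_0\rangle=0$ for $0<|j|<12p$. For the unit vector $x=p^{-1/2}(e_0+\dots+e_{p-1})$ we obtain
\[
\langle f(M)x,x\rangle=\frac1{Lp^2}\sum_{a,b,l=0}^{p-1}\ \sum_{j=0}^{L-1}\langle M^{j+l+a-b-8p}e_0,e_0\rangle=\frac pL=\frac1{16}.
\]
Indeed, all exponents have modulus less than $10p$, and for each $(a,b,l)$ exactly one $j$ gives the exponent $0$. Thus $1\lesssim\delta L=32\,\delta m$.
\end{proof}

\begin{remark}
Nor does it help to give up the core. Consider any rule that assigns a finite square matrix $M$ to each $n\times n$ patch. Let $A$ be the above permutation with an even $L\in\{n+2,n+3\}$, and obtain $A'$ by changing the sign of the entry for $L\to L-1$. The two operators have the same patch on $\{1,\dots,n\}$. Their spectra are $\{z^L=1\}$ and $\{z^L=-1\}\cup\{1\}$. Now give the sites fixed by $A'$ the diagonal entry $e^{\pi i/L}$ instead of $1$. The patch is unchanged, and the spectra are at distance $2\sin(\pi/2L)$ from each other. Any eigenvalue of $M$ is thus at least $\sin(\pi/2L)$ away from one of them. So the first inequality in \eqref{eq:main} forces $\delta\ge1/(n+3)$.
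\end{remark}

\section{Directions of extension}\label{sec:ext}
\subsection{Non-Abelian groups}
Section~\ref{sec:compl} involves no group. On an arbitrary countable group, use the shifts $(V_jx)_i=x_{j^{-1}i}$, the windows $Wk$, the cores $\{i:J^mi\subset W\}$ and the translated weights $i\mapsto w_{ik^{-1}}$. Then Lemma~\ref{lem:CLS} and Theorem~\ref{thm:main} hold with the same proofs. On an amenable group, F{\o}lner sets make the penalty arbitrarily small, so Theorem~\ref{thm:conv} holds as well. Exponential growth causes no difficulty, because Proposition~\ref{prop:compl} is independent of the dimension.

\subsection{Infinite-dimensional fibres}
If $\dim Y=\infty$, as is allowed in \cite{CLS}, the patches are not finite matrices, and the mere existence of corrections is trivial. If $W=W^{(1)}$, then $A_k$ is a direct summand of $A$ and needs no correction. Otherwise there is a unitary from $\ell^2(G,Y)$ onto $\ell^2(k+W,Y)$ that is the identity on $\ell^2(k+W^{(1)},Y)$. It turns $A$ itself into a correction with core $W^{(2)}$ and $\delta=0$. This correction is not determined by the patch, and we claim the local construction only for $\dim Y<\infty$.

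\end{document}
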